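\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmM}{Main Theorem}
\newtheorem*{thmS}{Separation Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\Hl}{\mathbb{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\hP}{\widehat{\mathcal{P}}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\poly}{\mathrm{Poly}}
\newcommand{\bd}{\mathrm{Bd}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\si}{\sigma}
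\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}


\title[No finest model]{Connectedness loci of degree at least four\\ have no finest locally connected model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The boundary of the Mandelbrot set has a finest locally connected monotone
model, as does every connected polynomial Julia set.
For polynomials of higher degree, local connectivity of the connectedness
locus fails, and monotone models have been proposed as a replacement for
Thurston's pinched disk.
We prove that there is no best such model in any degree $d\ge 4$:
both the connectedness locus and its boundary admit two monotone maps onto
an arc with no common locally connected refinement.
We also prove that, for $d\ge 3$, the least dimension of a polynomially convex
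compact set separating the connectedness locus is $2d-4$.
In particular, unlike the Mandelbrot set, these loci have no cutpoints.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\poly_d$ be the space of complex polynomials of degree $d$, considered
up to affine conjugacy. The polynomials with connected Julia sets form a
continuum $\Mc_d\subset\poly_d$ called the \emph{connectedness locus};
$\Mc_2$ is the Mandelbrot set. We denote the boundary of $\Mc_d$ by
$\bd(\Mc_d)$.

\subsection{Finest models in the plane}
Thurston \cite{thu85} described the combinatorics of $\Mc_2$ by a lamination
of the disk. The corresponding quotient of the circle is the image of
$\bd(\Mc_2)$ under a \emph{monotone} map, that is, a continuous map with
connected fibers. This is an instance of a general notion.

\begin{dfn}[Models]\label{d:model}
A \emph{locally connected model} of a continuum $X$ is a monotone map
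of $X$ onto a locally connected continuum. A model $\pi$ is \emph{finer} than a
model $\pi'$ if $\pi'$ is constant on the fibers of $\pi$. A model that is finer
than all models is called \emph{finest}.
\end{dfn}

A finest model is unique up to a homeomorphism, and it retains everything
that locally connected models can tell about $X$. Blokh, Curry and
Oversteegen \cite{bco11} proved that it exists whenever $X\subset\C$ is
the boundary of its unbounded complementary domain. Thus $\bd(\Mc_2)$ has a
canonical model for purely topological reasons. The MLC conjecture says that
this model is the identity map. Proofs of MLC have recently been announced,
see \cite{mlc}; we do not use them.

\subsection{Models and cuts in higher degrees}
By a theorem of Lavaurs \cite{la89}, the set $\Mc_3$ is not locally connected.
For this reason Blokh, Oversteegen, Ptacek and Timorin \cite{bopt14} suggested
looking for monotone rather than homeomorphic models, and they constructed a
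model for the cubic polynomials in $\Mc_3$ with only repelling cycles.
The natural goal of this approach is a finest model of the whole of $\Mc_d$, or
of its boundary. We show that, from degree four on, there is no such object.

\begin{thmM}
Let $d\ge 4$, and let $X$ be either $\Mc_d$ or $\bd(\Mc_d)$. There are two
monotone maps of $X$ onto an arc such that no locally connected model of $X$
is finer than both of them. In particular, $X$ has no finest locally connected
model.
\end{thmM}

The theorem applies to all models, whether or not they come from laminations.
The two maps are explicit. Let $\rho(P)$ be the least modulus of the multiplier
of a fixed point of $P$ in $\C$. The first map is $\min(\rho,1)$, and the second
one is a small perturbation of it.

Thurston's lamination encodes the way in which $\Mc_2$ is cut by single points.
Our second result shows that this feature disappears already for $d=3$.
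Call a compact set $S\subset\poly_d$ \emph{polynomially convex} if its preimage
in the space $\C^{d-1}$ of monic centered polynomials is polynomially convex.
By dimension we mean topological dimension.

\begin{thmS}
For $d\ge 3$, the least dimension of a polynomially convex compact set
$S\subset\Mc_d$ such that $\Mc_d\sm S$ is disconnected equals $2d-4$.
In particular, $\Mc_d$ has no cutpoints.
\end{thmS}

Two questions are left open. We do not decide whether $\Mc_3$ or
$\bd(\Mc_3)$ has a finest model; our obstruction needs three critical points.
Nor do we decide whether polynomial convexity can be dropped from the
Separation Theorem. What we prove for arbitrary compact sets is
Theorem~\ref{t:hull}.

\subsection{Previous work}
The model of \cite{bopt14} was developed further in \cite{bopt19,bopt20}.
Blokh, Oversteegen, Timorin and Wang \cite{botw} mapped all of $\bd(\Mc_3)$ onto
a locally connected space, with all fibers but possibly one connected.
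For recent work on laminations of arbitrary degree, see \cite{bot26}.
These papers construct particular models, whereas the Main Theorem concerns the
family of all models.

Loridant, Luo and Yang \cite{lly19} extended \cite{bco11} to all plane compacta
and built a continuum in $\R^3$ without a finest model. The last step of our
proof follows the same principle as their example: a finest model would have to
be injective at a point where the continuum is not locally connected.

The use of parabolic implosion to disprove local connectivity is due to Lavaurs
\cite{la89}. Real versions of this phenomenon appear in the work of Milnor
\cite{mil92}, Epstein and Yampolsky \cite{ey99}, and Hubbard and Schleicher
\cite{hs14}; see also \cite{wan26}. Section~\ref{s:trap} adapts these ideas.
We give a full proof because we need a point with an additional attracting fixed
point, in every degree $d\ge4$.

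Stretching, and its use for retracting the parameter space towards $\Mc_d$, go
back to Branner and Hubbard \cite{bh88}. For its analog in attracting basins, see
Petersen and Tan \cite{pt06}. The Separation Theorem relies on the description of
the Shilov boundary by Dujardin and Favre \cite{df08} and by Favre and Gauthier
\cite{fg15}.

\subsection{Overview of the method}
The multiplier of an attracting cycle can be changed without affecting the escape
of critical points. For $d\ge 3$, this gives directions in which one can move
along $\bd(\Mc_d)$. We use them to show that the level sets of $\rho$ in $X$ are
connected, and that they stay connected after an arbitrary small smooth
\emph{tilt}. A level set and a tilted level set can be made to meet at exactly one
point, which may be any point with $0<\rho<1$. For $d\ge4$ we find such a point at
which $X$ is not locally connected.

For the Separation Theorem, we look at polynomials with $d-2$ attracting cycles.
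They form products of curves with $(2d-4)$-dimensional cells, and sets of smaller
dimension cannot cut these products. An algebraic argument links the products
into chains.

\subsection{Organization of the paper}
Section~\ref{s:basic} recalls the two deformations that we use. Tilted levels are
studied in Section~\ref{s:tilt}, and the failure of local connectivity in
Section~\ref{s:trap}. Section~\ref{s:slice} deals with polynomials having $d-2$
attracting cycles. Both theorems are deduced in Section~\ref{s:appl}.

\section{Parameter spaces and their deformations}\label{s:basic}

This section fixes the notation and lists standard facts. From now on, $d\ge3$
and $n=d-1$.

\subsection{Basic definitions}
Let $\Pc\cong\C^n$ be the space of monic centered polynomials of degree $d$.
Let $\hP\cong\C^n$ be the space of such polynomials with an ordering
$\om_1,\dots,\om_n$ of their critical points. The space $\poly_d$ is the quotient
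of $\Pc$ by a finite cyclic group, and also the quotient of $\hP$ by a finite group
$\Gamma$ of linear maps. We often identify a polynomial with its class in $\poly_d$.

Let $K(P)$ be the filled Julia set of $P$. On $\hP$, set
$$
G_i(P)=\lim_{k\to\infty}d^{-k}\log^+|P^k(\om_i)|,\qquad G=\max_i G_i .
$$
Each $G_i$ is continuous and plurisubharmonic, and it is pluriharmonic where it is
positive. The function $G$ is proper, and it descends to $\Pc$ and to $\poly_d$
\cite{bh88,df08}. The compact set $\Cc=\{G=0\}\subset\Pc$ is the preimage of $\Mc_d$.
It is polynomially convex and connected, and its complement is connected
\cite{bh88,la89,dp11}. Since $\C^n$ is unicoherent, $\bd(\Cc)$ is connected too.
Hence $\Mc_d$ and $\bd(\Mc_d)$ are continua.

\subsection{Two kinds of stretching}\label{ss:stretch}
Stretching in the basin of infinity \cite{bh88} includes every $P\in\hP$ in a smooth
curve $P_s$, $s>0$, with $P_1=P$ and $G_i(P_s)=sG_i(P)$. The polynomials $P_s$ are
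quasiconformally conjugate to $P$, and the multipliers of attracting cycles do not
depend on $s$. We call this the \emph{external} deformation.

Let $\Hl$ be the left half-plane. Suppose that some attracting cycles of $P$ are
chosen, with multipliers $e^{\la_j}$, $\la_j\in\Hl$. Given $\la'_j\in\Hl$, consider the
real linear map that fixes $2\pi i$ and takes $\la_j$ to $\la'_j$. In the logarithm of
the linearizing coordinate, it defines a $P$-invariant Beltrami form on the basin of
the $j$-th cycle. Extend these forms by zero, and integrate them by a quasiconformal map
$\chi(z)=z+O(1/z)$. The polynomial $\chi\circ P\circ\chi^{-1}$ is monic and centered.
It depends holomorphically on the $\la'_j$, as do its critical points and the chosen
cycles. These cycles now have multipliers $e^{\la'_j}$, and the values of all $G_i$ are
unchanged. We call this an \emph{internal} deformation. By the uniqueness of $\chi$,
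deforming from $\la$ to $\la'$ and then to $\la''$ is the same as deforming from $\la$
to $\la''$.

\section{Tilted multiplier levels}\label{s:tilt}

In this section, $X$ is either $\Mc_d$ or $\bd(\Mc_d)$. We construct a large family of
monotone maps of $X$ onto an arc.

\subsection{Motivation}
For any continuum $C$ and any continuous function $\tau$ on it, the function
$(x,t)\mapsto t+\tau(x)$ on $C\times\R$ has connected level sets. Internal deformations
suggest that the part of $X$ where $0<\rho<1$ is such a product. However, quasiconformal
surgery need not depend continuously on the polynomial near parabolic parameters,
cf.~\cite{ino09}, and these are the parameters that we need. We will therefore use
only the velocities of the deformations, and glue them into smooth vector fields.

The function $\rho$ is continuous. Put $\Omega=\{0<\rho<1\}\subset\hP$, and define
$$
a=\log G\ \text{ on }\{G>0\},\qquad b=\log\log(1/\rho)\ \text{ on }\Omega .
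$$
Locally, each of these functions is the maximum of finitely many smooth
\emph{branches}. The branches of $a$ are the functions $\log G_i$ with $G_i>0$. The
branches of $b$ are the functions $\log\log(1/|\mu_j|)$, where the $\mu_j$ are the
multipliers of the attracting fixed points.

\begin{lem}\label{l:vec}
There is a constant $C>0$ such that, at every $P\in\Omega$, there are tangent vectors
$v_P$, $w_P$ with the following properties.
\begin{enumerate}
\item Along $v_P$, all branches of $a$ have derivative $1$, and all branches of $b$
have derivative $0$.
\item Along $w_P$, all branches of $a$ have derivative $0$, and all branches of $b$
have derivative $1$.
\item If $G(P)\le1$, then $\|w_P\|\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v_P$ be the velocity of the external deformation at $s=1$. Let $w_P$ be the velocity
at $s=1$ of the internal deformation of all attracting fixed points given by
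$\la'_j=\la_j+(s-1)\re\la_j$. Then (1) and (2) hold. The second deformation is holomorphic
in the half-plane $\re s>0$. If $G(P)\le 1$, it stays in the compact set $\{G\le1\}$, so
(3) follows from the Cauchy estimate.
\end{proof}

\begin{dfn}[Tilts]\label{d:tilt}
A \emph{tilt} is a smooth $\Gamma$-invariant function $\tau:\hP\to\R$ with
$\|d\tau\|\le 1/(4C)$ on $\{G\le1\}$. Given a tilt, set $u_\tau=b+\tau$ on $\Omega$,
$u_\tau=+\infty$ where $\rho=0$, and $u_\tau=-\infty$ where $\rho\ge1$.
\end{dfn}

Thus $u_\tau$ descends to a continuous map $\poly_d\to[-\infty,+\infty]$. We fix a tilt
and write $u=u_\tau$. The branches of $u$ are obtained by adding $\tau$ to those of $b$.

\subsection{Retractions}
Put $O=\Omega$ if $X=\Mc_d$, and $O=\Omega\cap\{G>0\}$ if $X=\bd(\Mc_d)$.

\begin{lem}\label{l:oconn}
The quotient $O/\Gamma$ is connected.
\end{lem}

\begin{proof}
The set $\{\rho<1\}\subset\poly_d$ is the image of the family
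$$
\mu z+c_2z^2+\dots+c_{d-1}z^{d-1}+z^d,\qquad (\mu,c)\in\disk\times\C^{d-2}.
$$
The part of this family where $G>0$ is connected. Indeed, it contains the connected set
$\disk\times\{\|c\|>R\}$ for some $R$ and, by the maximum principle, its slices
$\mu=\mathrm{const}$ have no bounded components. It remains to note that $\rho=0$ defines
a complex hypersurface, whose removal does not disconnect a connected open set.
\end{proof}

Let $f$ be one of the functions $a$, $b$, $u$, let $v$ be a tangent vector at $P$, and let
$I$ be an open interval. We write $v\cdot f\in I$ if every branch of $f$ that attains the
maximum at $P$ has its derivative along $v$ in $I$. This condition is convex in $v$. It is
also open in $(P,v)$, because a branch that is not maximal at $P$ is not maximal nearby.
Hence vectors satisfying such conditions can be glued into smooth vector fields by a
partition of unity. If a field $V$ satisfies $V\cdot f\in I$ along a segment of its
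trajectory, then the difference quotients of $f$ on this segment lie in $I$.

For $0<r\le1$ and $t\in\R$, put
$$
N_r=O\cap\{G\le r\},\qquad L_{r,t}=N_r\cap\{u=t\}.
$$

\begin{lem}\label{l:retr}
The set $L_{r,t}$ is a deformation retract of $O$. The distance from any $P\in N_r$ to
$L_{r,t}$ is at most $4C|u(P)-t|$.
\end{lem}

\begin{proof}
Gluing the vectors $-v_P$, we get a smooth field $V$ on $\Omega\cap\{G>0\}$ with
$V\cdot a\in(-2,-\frac12)$ and $V\cdot b\in(-1,1)$. During a bounded time, $a$ and $b$ stay
bounded along a trajectory, so the trajectory stays in a compact subset of
$\Omega\cap\{G>0\}$. Thus every point with $G>r$ reaches $\{G=r\}$, at a time that depends
continuously on the point. This retracts $O$ onto $N_r$.

Put $E=N_r\cap\{G=r\}$ if $X=\Mc_d$, and $E=N_r$ otherwise. In both cases $E$ is closed in
$O$. We claim that, on a neighborhood of $N_r$ in $O$, there are smooth fields $V^+$ and
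$V^-$ with
$$
\pm V^\pm\cdot u\in(\tfrac12,2),\quad \|V^\pm\|<2C\quad\text{everywhere},\qquad
V^\pm\cdot a\in(-1,0)\quad\text{on }E .
$$
Indeed, for $P\in N_r$, the branches of $u$ have derivatives in $[\frac34,\frac54]$ along
$w_P$. Near a point $P\in E$, use the constant field $\pm w_P-\e v_P$, with a small $\e>0$
depending on $P$. Near a point $P\in N_r\sm E$, use $\pm w_P$ on a neighborhood disjoint
from $E$. Gluing these fields proves the claim.

A forward trajectory of $V^\pm$ that starts in $N_r$ cannot enter $\{G>r\}$, since $G$
decreases along it near $\{G=r\}$. During a bounded time, $u$ stays bounded, and hence so
does $b$. If $X=\bd(\Mc_d)$, then $a$ stays bounded as well. So the trajectory stays in a
compact subset of $N_r$, and it is defined for all positive times.

Now move $P\in N_r$ along $V^+$ if $u(P)<t$, and along $V^-$ if $u(P)>t$, until $u=t$. The
time required is continuous in $P$ and is at most $2|u(P)-t|$. This retracts $N_r$ onto
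$L_{r,t}$ and gives the distance estimate.
\end{proof}

\subsection{Tilted levels are connected}

\begin{thm}\label{t:mono}
For every $d\ge3$ and every tilt $\tau$, the map $u_\tau:X\to[-\infty,+\infty]$ is monotone
and onto.
\end{thm}

\begin{proof}
Fix $t\in\R$. By Lemma~\ref{l:retr}, each component of $O$ contains exactly one component of
$L_{r,t}$. Both sets are $\Gamma$-invariant and, by Lemma~\ref{l:oconn}, the group $\Gamma$ is
transitive on the components of $O$. Hence $L_{r,t}/\Gamma$ is non-empty and connected. Since
$G$ and $b=t-\tau$ are bounded on $L_{r,t}$, its closure is a compact subset of $\Omega$.
Therefore
$$
L=\bigcap_{0<r\le 1}\ol{L_{r,t}}/\Gamma
$$
is a nested intersection of continua, and so it is a continuum. Clearly,
$L\subset X\cap\{u=t\}$, with equality if $X=\Mc_d$. If $X=\bd(\Mc_d)$, then a point of
$X\cap\{u=t\}$ is a limit of points $P_k\in O$ with $G(P_k)\to0$ and $u(P_k)\to t$. By the
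distance estimate of Lemma~\ref{l:retr}, it belongs to $L$. Thus the fiber over $t$ is a
continuum in both cases.

The closed sets $X\cap\{u\ge t\}$ and $X\cap\{u\le t\}$ have connected union and connected
intersection, so they are connected. The fibers over $\pm\infty$ are nested intersections of
such sets, and hence they are continua too.
\end{proof}

\begin{cor}\label{c:point}
For every $P\in X$ with $0<\rho(P)<1$, there are two monotone maps of $X$ onto an arc whose
fibers through $P$ intersect only at $P$.
\end{cor}

\begin{proof}
Lift $P$ to $\hP$, and put $\tau(Q)=\e\prod_{\gamma\in\Gamma}\|\gamma Q-P\|^2$. For small
$\e>0$, this is a tilt that vanishes only on the orbit of $P$. Take the maps $u_0$ and $u_\tau$.
\end{proof}

\section{Parabolic traps}\label{s:trap}

In this section, $d\ge4$. We find a polynomial with $0<\rho<1$ at which neither $\Mc_d$ nor
$\bd(\Mc_d)$ is locally connected.

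Suppose that $P(\beta)=\beta$, $P'(\beta)=1$ and $P''(\beta)\ne0$, and let $B$ be the parabolic
basin of $\beta$. Let $\phi:B\to\C$ be an attracting Fatou coordinate, and let $\psi:\C\to\C$ be
the entire extension of the inverse of a repelling Fatou coordinate. Thus
$\phi\circ P=\phi+1$ and $\psi(\zeta+1)=P(\psi(\zeta))$. We need the basic theorem of parabolic
implosion.

\begin{thm}[\cite{la89,dou94,shi00}]\label{t:impl}
There is a constant $\kappa\in\C$, depending on $P$, $\phi$ and $\psi$, with the following
property. Put
$$
\Lambda_N(\si)=\exp\frac{2\pi i}{N-\si+\kappa}.
$$
Suppose that polynomials $P_k\to P$ have fixed points $\beta_k\to\beta$ with multipliers
$\Lambda_{N_k}(\si_k)$, where the integers $N_k$ tend to $+\infty$ and $\si_k\to\si\in\C$. Then
$P_k^{N_k}\to\psi(\phi+\si)$ locally uniformly on $B$.
\end{thm}

\subsection{Special polynomials}
If $P$ and $\beta$ are real, we always choose $\phi$ and $\psi$ that commute with complex
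conjugation.

\begin{dfn}[Special polynomials]\label{d:spec}
A real polynomial $P$ of degree $d$, not necessarily monic or centered, is \emph{special} if the
following holds.
\begin{enumerate}
\item The point $0$ is an attracting fixed point with non-zero multiplier. Its basin $A$ contains
$d-3$ critical points, counted with multiplicity.
\item There is a fixed point $\beta>0$ with $P'(\beta)=1$ and $P''(\beta)>0$, and $P(x)>x$ for all
$x>\beta$.
\item The other two critical points $\om$, $\ol\om$ lie in the basin $B$ of $\beta$, and
$h=\im\phi(\om)>0$.
\end{enumerate}
We call $h$ the \emph{height} of $P$, and normalize $\phi$ so that $\phi(\om)=ih$.
\end{dfn}

All critical points of a special polynomial lie in $A\cup B$. Hence $K(P)$ is connected, and there
are no other attracting or parabolic cycles. In particular, $0<\rho(P)<1$.

The set $\Kc=\psi^{-1}(K(P))$ is non-empty, closed, and invariant under conjugation and integer
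translations. It is disjoint from $\R$, because $\psi(\R)=(\beta,+\infty)$ consists of escaping
points. Therefore
$$
m=\min\{|\im\zeta|:\zeta\in\Kc\}
$$
is positive. We call $m$ the \emph{width} of $P$.

\begin{lem}\label{l:width}
We have $m\le\pi/(2\log d)$, and the line $\R+im$ is not contained in $\Kc$.
\end{lem}

\begin{proof}
Let $\Phi$ be the B\"ottcher coordinate on $\C\sm K(P)$ that is positive on $(\beta,+\infty)$.
On the strip $|\im\zeta|<m$, there is a branch $\xi$ of $\log(\Phi\circ\psi)$ that is positive on
$\R$. It maps the strip into the right half-plane and satisfies $\xi(\zeta+1)=d\,\xi(\zeta)$. The
hyperbolic distance between $0$ and $1$ in the strip is $\pi/(2m)$, and that between their images is
$\log d$. The Schwarz lemma gives the first claim.

Suppose that $\R+im\subset\Kc$. Then the positive harmonic function $\re\xi$ extends by zero to both
boundary lines. Such a function has the form $\re(c_1e^{k\zeta}+c_2e^{-k\zeta})$ with $k=\pi/(2m)$ and
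$c_1,c_2\ge0$. The functional equation gives $c_2=0$ and $k=\log d$, so $\xi(\zeta)=c_1d^{\,\zeta}$.
Thus, for $\re z>0$,
$$
F(z):=\Phi^{-1}(e^z)=\psi\Big(\frac{\log(z/c_1)}{\log d}\Big).
$$
The right-hand side is holomorphic near $2\pi i$. Since $F$ is $2\pi i$-periodic, it extends
holomorphically to a neighborhood of $0$. This extension is non-constant, $F(0)=\beta$, and
$F(dz)=P(F(z))$. Comparing the lowest order terms gives $P'(\beta)=d^{\,j}$ for some $j\ge1$, a
contradiction.
\end{proof}

\begin{lem}\label{l:exist}
There is a special polynomial with $h<m$.
\end{lem}

\begin{proof}
For $\e\ge0$, put
$$
Q_\e(x)=\int_0^x(t-\e)^{d-3}\big((t-1)^2+\e^2\big)\,dt,\qquad q_\e(x)=Q_\e(x)/x .
$$
The polynomial $q_0'$ is $x^{d-4}$ times a quadratic polynomial with positive leading coefficient, and
$q_0'(1)=-Q_0(1)<0$. Hence, for all small $\e\ge0$, the polynomial $q'_\e$ has exactly one zero
$\beta_\e$ in $[1,+\infty)$, and this zero is simple and greater than $1$. Set
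$P_\e=Q_\e/q_\e(\beta_\e)$. Then $P_\e(x)-x$ has a double zero at $\beta_\e$ and is positive elsewhere on
$[1,+\infty)$. This gives condition (2) of Definition~\ref{d:spec}. Since $0$ is a superattracting fixed
point of $P_0$, condition (1) holds for small $\e>0$, with the critical point $\e$ of multiplicity $d-3$.

The $P_0$-orbit of $1$ increases to $\beta_0$, and $P_0'>0$ on $(1,\beta_0]$. So $\phi_0$ is defined
near $1$ and is univalent near $P_0(1)$. The parabolic point persists in our family, so $\phi_\e$ and
$\psi_\e$ can be chosen to converge locally uniformly to $\phi_0$ and $\psi_0$. Thus, as $\e\to0$, the
critical points $1\pm i\e$ lie in the parabolic basin, $\im\phi_\e(1\pm i\e)\to0$, and the widths stay
bounded away from zero. Finally,
$$
\im Q_\e(1+i\e)=\re\int_0^\e(1-\e+iy)^{d-3}(\e^2-y^2)\,dy>0
$$
for small $\e>0$. As $\phi_\e$ is real and univalent on a fixed disk around $P_0(1)$, it follows that
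$\phi_\e(1+i\e)\notin\R$. So $P_\e$ is special, and $h<m$.
\end{proof}

\subsection{Traps and local connectivity}

\begin{dfn}[Traps]\label{d:trap}
A \emph{trap} for a special polynomial is a closed rectangle $R\subset\C$ such that:
\begin{enumerate}
\item[(a)] for every $\si\in\bd(R)$, at least one of the points $\si\pm ih$ is not in $\Kc$;
\item[(b)] for some $\si_*\in R$, both points $\psi(\si_*\pm ih)$ lie in $A$.
\end{enumerate}
\end{dfn}

\begin{prop}\label{p:trap}
Some special polynomial has a trap.
\end{prop}

\begin{proof}
Take $P$ from Lemma~\ref{l:exist}. For $s\ge1$, pull back the Beltrami form of $x+iy\mapsto x+isy$ by
$\phi$, and extend it by zero outside $B$. The resulting form $\nu_s$ is $P$-invariant and symmetric with
respect to $\R$. Let $\chi_s$ and $\theta_s$ be the quasiconformal homeomorphisms of $\C$ that integrate
$\nu_s$ and $\psi^*\nu_s$, where $\chi_s$ fixes $0$ and $\beta$, while $\theta_s$ fixes $0$ and $1$. Both
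depend continuously on $s$, commute with conjugation and preserve the upper half-plane. Also, $\theta_s$
commutes with $\zeta\mapsto\zeta+1$.

The polynomial $P_s=\chi_s\circ P\circ\chi_s^{-1}$ is special of height $sh$, and we may take
$\psi_s=\chi_s\circ\psi\circ\theta_s^{-1}$. Then $\Kc_s=\theta_s(\Kc)$, so the width $m(s)$ of $P_s$ is
continuous. It is bounded by Lemma~\ref{l:width}, and $m(1)>h$. Let $s_0$ be the largest solution of
$sh=m(s)$, and put $m_0=m(s_0)$. By Lemma~\ref{l:width}, there is $x_0\in\R$ with
$x_0+im_0\notin\Kc_{s_0}$. Set
$$
R=\{\si: x_0\le\re\si\le x_0+1,\ |\im\si|\le m_0\}.
$$
Let $\si\in\bd(R)$. If $\si$ is not real, then one of the points $\si\pm im_0$ lies in the strip
$|\im\zeta|<m_0$. If $\si$ is real, then it equals $x_0$ or $x_0+1$. In both cases (a) holds for
$P_{s_0}$. By compactness, (a) holds for $P_s$ for all $s$ in some interval $[s_0,s_1]$ with $s_1>s_0$.

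We have $m(s_1)<s_1h$. A lowest point of $\Kc_{s_1}$ in the upper half-plane is mapped by $\psi_{s_1}$ to
the Julia set, which is the boundary of the basin of $0$. Since $\psi_{s_1}$ is open, there is $\zeta$ with
$0<\im\zeta<s_1h$ that it maps into this basin. Put $\zeta_s=\theta_s(\theta_{s_1}^{-1}(\zeta))$. Then
$\psi_s(\zeta_s)$ lies in the basin of $0$ for $P_s$, for every $s$. In particular,
$\im\zeta_{s_0}\ge m_0=s_0h$. Hence $\im\zeta_s=sh$ for some $s\in[s_0,s_1]$. Choose
$\si_*\in[x_0,x_0+1]$ congruent to $\re\zeta_s$ modulo $1$. By symmetry, (b) holds for $P_s$.
\end{proof}

\begin{thm}\label{t:nlc}
Let $P$ be a special polynomial with a trap. Then $P$ has a neighborhood $U$ in $\poly_d$ such that $P$ is a
limit of points of $\bd(\Mc_d)$ lying outside the component of $U\cap\Mc_d$ that contains $P$. In particular,
$P\in\bd(\Mc_d)$.
\end{thm}

\begin{proof}
Let $R$ be a trap. For $D\subset R$ and large $N$, let $Z_N(D)\subset\poly_d$ consist of all polynomials that
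have a fixed point with multiplier in $\Lambda_N(D)$. The set $Z_N(R)$ is closed, and the set
$Z_N(R\sm\bd(R))$ is open. As $N\to\infty$, the functions $\Lambda_N$ tend to $1$ on $R$ without taking the
value $1$. So $P\notin Z_N(R)$ for large $N$.

We claim that there is a neighborhood $U$ of $P$ such that $Z_N(\bd(R))$ is disjoint from $U\cap\Mc_d$ for all
large $N$. Otherwise, there are polynomials $P_k\to P$ with connected Julia sets and with fixed points of
multipliers $\Lambda_{N_k}(\si_k)$, where $N_k\to\infty$ and $\si_k\to\si\in\bd(R)$. These fixed points tend
to $\beta$, the only fixed point of $P$ with multiplier $1$. Two critical points of $P_k$ tend to $\om$ and
$\ol\om$. By Theorem~\ref{t:impl}, their images under $P_k^{N_k}$ tend to $\psi(\si\pm ih)$. By (a), one of
these limits escapes under $P$. Escaping is an open condition on the polynomial and the point, so $P_k$ has an
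escaping critical point for large $k$. This contradiction proves the claim. It follows that, for large $N$, the
set $Z_N(R)\cap U\cap\Mc_d$ is open and closed in $U\cap\Mc_d$.

For $\si\in R$, consider the polynomials
$$
P_{N,\si}(z)=P(z)+(\Lambda_N(\si)-1)(z-\beta).
$$
They belong to $Z_N(\{\si\})$ and tend to $P$ uniformly in $\si$. For large $N$ and $\si\in\bd(R)$, they are
not in $\Mc_d$, by the claim. On the other hand, by (b) and Theorem~\ref{t:impl}, all critical points of
$P_{N,\si_*}$ are attracted to the fixed point near $0$ when $N$ is large. Hence
$P_{N,\si_N}\in\bd(\Mc_d)$ for some $\si_N\in R$. These are the required points.
\end{proof}

\section{Polynomials with $d-2$ attracting cycles}\label{s:slice}

We return to $d\ge3$ and work in $\Pc$. Throughout this section, $S\subset\Cc$ is a compact set with
$\dim S<2n-2$, and
$$
\Cc\sm S=\Ac\cup\Bc ,
$$
where the \emph{sides} $\Ac$ and $\Bc$ are disjoint and open in $\Cc$.

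The polynomials with $n$ attracting cycles form an open subset of $\Pc$ contained in $\Cc$. Its components are
called \emph{components of disjoint type}. If $H$ is one of them, then $H\sm S$ is connected and dense in $H$
\cite[Ch.~IV]{hw41}. So $H\sm S$ lies in one of the two sides, which we call the \emph{side of $H$}. We will
show that many components have the same side.

\subsection{Product structure}
Let $\Wc$ be the space of tuples $(P,z,\la)$, where $P\in\Pc$, $\la\in\Hl^{n-1}$, and $z_1,\dots,z_{n-1}$ are
points of distinct cycles of $P$ with multipliers $e^{\la_1},\dots,e^{\la_{n-1}}$. It is a complex manifold on
which the periods are locally constant, and the projection $\Wc\to\Pc$ is a local biholomorphism.

Internal deformations partition $\Wc$ into \emph{leaves}. Each leaf is a holomorphic section of the map
$\la:\Wc\to\Hl^{n-1}$, and $G$ is constant on it. In particular, $\la$ is a submersion. Fix one of its fibers
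$Y$; it is a Riemann surface, possibly disconnected. Let $\ell_y$ be the leaf through $y\in Y$.

\begin{lem}\label{l:prod}
The map $(y,\la)\mapsto\ell_y(\la)$ is a homeomorphism of $Y\times\Hl^{n-1}$ onto $\Wc$. For every component
$Y_0$ of $Y$ and every $r>0$, the set $Y_0\cap\{G\le r\}$ is compact and path connected.
\end{lem}

\begin{proof}
Cycles of fixed periods whose multipliers converge in $\disk$ cannot merge or drop in period in the limit. As
$G$ is proper on $\Pc$, it is therefore proper on $Y_0$.

Let $y_k\to y$. By the same observation and Montel's theorem, the sections $\ell_{y_k}$ form a normal family,
and every limit $\ell$ is a section through $y$. The fibers of $\la$ are one-dimensional. So, in local
coordinates near $y$, the difference $\ell_{y_k}-\ell_y$ is a scalar holomorphic function, which vanishes
either nowhere or identically. By Hurwitz's theorem, $\ell=\ell_y$. Thus our bijection is continuous, and it is
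a homeomorphism by invariance of domain.

On $Y_0\cap\{G>0\}$, exactly one critical point escapes, and it is simple. Hence $G$ is smooth there. It has no
critical points there, since the external deformation preserves $Y_0$. A gradient flow of the proper function
$G$ now retracts $Y_0$ onto $Y_0\cap\{G\le r\}$.
\end{proof}

The proof of the next lemma is a classical argument of dimension theory.

\begin{lem}\label{l:side}
If a component of $\Wc$ contains points over components $H$ and $H'$ of disjoint type, then $H$ and $H'$ have
the same side.
\end{lem}

\begin{proof}
Suppose that their sides are $\Ac$ and $\Bc$, respectively. Identify the component of $\Wc$ with
$Y_0\times\Hl^{n-1}$. A leaf that has a point over $H$ lies over $H$ entirely, and the same holds for $H'$.
Since $S$ is closed and nowhere dense in $\Pc$, we can find $y,y'\in Y_0$ and a small cube $Q\subset\Hl^{n-1}$
such that $\{y\}\times Q$ lies over $\Ac$ and $\{y'\}\times Q$ lies over $\Bc$. Identify $Q$ with $[-1,1]^k$,
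where $k=2n-2$.

Put $M=Y_0\cap\{G=0\}$, and let $S'\subset M\times Q$ be the set of points over $S$. The projection is locally
injective, so $\dim S'\le k-1$. By \cite[Theorem VI.4]{hw41}, the projection
$S'\cap(M\times\bd(Q))\to\bd(Q)$ extends to a continuous map $S'\to\bd(Q)$. By Tietze's theorem, there is then a
continuous map $F:Y_0\times Q\to\R^k$ that has no zeros on $S'$ and satisfies $F(x,q)=q$ for $q\in\bd(Q)$. There
is also a continuous function $F_0:Y_0\times Q\to\R$ that is negative over $\Ac$ and positive over $\Bc$.

The map $(F_0,F)$ has no zeros on $M\times Q$. By compactness, it has none on $(Y_0\cap\{G\le r\})\times Q$ for
some $r>0$. Join $y$ to $y'$ by a path $\gamma$ in $Y_0\cap\{G\le r\}$. Each coordinate of the map
$(t,q)\mapsto(F_0,F)(\gamma(t),q)$ has opposite signs on the corresponding pair of faces of $[0,1]\times Q$. By
the Poincar\'e--Miranda theorem, this map has a zero, a contradiction.
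\end{proof}

\subsection{Changing one multiplier at a time}
Fix distinct primes $p_1,\dots,p_n$. Let $W$ be the smooth algebraic variety of tuples $(P,z_1,\dots,z_n)$, where
$P\in\Pc$ and $z_i$ is a point of exact period $p_i$ with multiplier $\mu_i\ne1$.

\begin{lem}\label{l:irr}
The variety $W$ is irreducible.
\end{lem}

\begin{proof}
The projection $W\to\Pc$ is a local biholomorphism, and it is a finite covering over a Zariski open set that
contains $z^d+c$ for generic $c$. So it suffices to show that the monodromy in the family $z^d+c$ is transitive
on the tuples $(z_1,\dots,z_n)$. For a single period, it is transitive on the points of that period
\cite{ls94,mor96}. The points of prime period $p$ branch only at parameters with a $p$-cycle of multiplier $1$,
or with a fixed point whose multiplier has order $p$. Since $z^d+c$ has at most one parabolic cycle, these finite
sets of parameters are disjoint for distinct primes. Hence the loops around the branch points for $p_i$ act
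transitively on the choices of $z_i$ and trivially on the other $z_j$.
\end{proof}

\begin{prop}\label{p:chain}
All components of disjoint type whose attracting cycles have periods $p_1,\dots,p_n$ have the same side.
\end{prop}

\begin{proof}
Let $H$ and $H'$ be two such components. We view them as subsets of $W$ by marking points of their attracting
cycles. By internal deformations, the image of each under $\mu=(\mu_1,\dots,\mu_n):W\to\C^n$ contains
$(\disk\sm\{0\})^n$. In particular, $\mu$ is dominant. By Lemma~\ref{l:irr} and the primitive element theorem,
there are an algebraic hypersurface $D\subset\C^n$ and an irreducible polynomial $F(\mu,x)$, monic in $x$, with
the following property. Over $\C^n\sm D$, the map $\mu$ is a finite covering isomorphic to the projection of
$\{F=0\}$. We may assume that $D$ contains the coordinate hyperplanes.

Put $T_i=\{\mu\in\C^n:|\mu_j|<1\text{ for all }j\ne i\}$ and $T=\bigcup T_i$. The open set $T\sm D$ is connected.
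We claim that our covering is connected over it. Otherwise, by splitting the roots of $F$ into two groups, we can
write $F=F_1F_2$ over $T\sm D$, where $F_1$ and $F_2$ are monic of positive degree in $x$. Their coefficients are
holomorphic in $\mu$ and are bounded by $\mathrm{const}\cdot(1+\|\mu\|)^N$ for some $N$. Hence the coefficients
extend holomorphically to $T$. By Liouville's theorem applied on $T_i$, they are polynomials of degree at most $N$
in $\mu_i$. This holds for every $i$, so their Taylor series at the origin are finite. This contradicts the
irreducibility of $F$ and proves the claim.

Join $H$ to $H'$ by a path in $W$ over $T\sm D$. Divide it into finitely many arcs, each lying over a single
$T_i$, with different $i$ for adjacent arcs. The division points lie over $\disk^n$, and so they belong to
components of disjoint type. An arc over $T_i$ gives a path in $\Wc$ if we forget $z_i$ and choose logarithms of
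the other multipliers. It remains to apply Lemma~\ref{l:side} to each arc.
\end{proof}

\section{Applications}\label{s:appl}

We can now prove the two theorems stated in the Introduction.

\subsection{Non-existence of a finest model}

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{p:trap}, there is a special polynomial $P$ with a trap. Let $U$ be its neighborhood from
Theorem~\ref{t:nlc}. We have $P\in\bd(\Mc_d)\subset X$ and $0<\rho(P)<1$. Take the two monotone maps given by
Corollary~\ref{c:point}, and suppose that a locally connected model $\pi$ of $X$ is finer than both. Then the fiber
of $\pi$ through $P$ is $\{P\}$. By compactness, $\pi(P)$ has a connected neighborhood $V$ with
$\pi^{-1}(V)\subset U$. Since $\pi$ is monotone, $\pi^{-1}(V)$ is a connected subset of $U\cap\Mc_d$. It contains
$P$ and all nearby points of $\bd(\Mc_d)$, contrary to Theorem~\ref{t:nlc}.
\end{proof}

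Corollary~\ref{c:point} also holds for $d=3$. Thus, if $\bd(\Mc_3)$ has a finest model, then its fibers through
all polynomials with $0<\rho<1$ are single points.

\subsection{Separating sets}
The \emph{Shilov boundary} of $\Cc$ is the smallest closed subset of $\Cc$ on which every polynomial function on
$\Pc$ attains its maximum modulus over $\Cc$. It is the support of the bifurcation measure
\cite[Proposition 6.14]{df08}. By \cite[Theorem 2]{fg15}, this measure is the limit distribution of polynomials
whose critical points are periodic with pairwise distinct periods tending to infinity. We need only the following
consequence.

\begin{thm}[\cite{df08,fg15}]\label{t:fg}
Suppose that an open set in $\Pc$ meets the Shilov boundary of $\Cc$. Then, for all sufficiently large pairwise
distinct $p_1,\dots,p_n$, it contains a polynomial with superattracting cycles of exact periods $p_1,\dots,p_n$.
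\end{thm}

\begin{thm}\label{t:hull}
Let $d\ge3$, and let $S\subset\Cc$ be a compact set with $\dim S<2d-4$. If $\Cc\sm S$ is the union of two disjoint
relatively open sets, then one of them is contained in the polynomial hull of $S$.
\end{thm}

\begin{proof}
Call the two sets $\Ac$ and $\Bc$. Suppose that both meet the Shilov boundary. By Theorem~\ref{t:fg}, both contain
polynomials with $n$ attracting cycles of the same distinct prime periods. This contradicts
Proposition~\ref{p:chain}. So we may assume that $\Bc$ is disjoint from the Shilov boundary.

Since $\Cc$ is polynomially convex, Rossi's local maximum modulus principle \cite{ros60} applies. It says that, on a
relatively open subset of $\Cc$ disjoint from the Shilov boundary, the modulus of a polynomial function does not
exceed its maximum on the relative boundary of this subset. The relative boundary of $\Bc$ lies in $S$. Hence $\Bc$
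lies in the polynomial hull of $S$.
\end{proof}

\begin{proof}[Proof of the Separation Theorem]
A compact subset of $\poly_d$ and its preimage in $\Pc$ have the same dimension. So, by Theorem~\ref{t:hull}, no
polynomially convex compact set of dimension less than $2d-4$ separates $\Mc_d$. Finite sets are polynomially convex,
and hence there are no cutpoints.

To see that the bound is attained, let $S$ consist of all polynomials in $\Mc_d$ with a fixed point of multiplier $1$.
Its preimage is the intersection of $\Cc$ with an algebraic hypersurface. Thus $S$ is polynomially convex, and
$\dim S\le 2d-4$. For $P\in\Mc_d\sm S$, the $d-1$ invariant external rays land at repelling fixed points. These
landing points persist under perturbation \cite[Appendix B]{gm93}, so their number is locally constant on
$\Mc_d\sm S$. This number equals $d-1$ for $z^d$. It equals $1$ for $z^d+\frac{d}{d-1}z$, all of whose non-zero fixed
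points are critical. Hence $\Mc_d\sm S$ is disconnected.
\end{proof}

\end{document}
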